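\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
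\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Directions in quasicrystals and affine-invariant point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poisson processes and random cut-and-project sets are the standard examples of $\ASL(d,\R)$-invariant point processes in $\R^d$. Fr\k{a}czyk and Machado conjectured that every invariant process is either Poisson or shares points with a random cut-and-project set, and that it is Poisson if the action of the translations is weakly mixing. We disprove both conjectures in every dimension $d\geq2$. The counterexamples are the limit processes for the directions of visible points in $(d+1)$-dimensional quasicrystals. We furthermore prove that an invariant process of finite intensity can be correlated with an arithmetic homogeneous space only through points which it shares with centrally projected cut-and-project sets. In particular, if the process is a factor of such a space, it is covered by countably many of these sets.
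\end{abstract}

\maketitle

\section{Introduction}

A point process in $\R^d$ is a random locally finite set $\Lambda\subset\R^d$. We assume $d\geq2$ throughout, and call $\Lambda$ \emph{affine-invariant} if its law is preserved by the group $\ASL(d,\R)$ of affine maps of determinant one. We then have $\EE\,\#(\Lambda\cap B)=\theta\vol(B)$ for all Borel sets $B$, where $\theta\in[0,\infty]$ is the \emph{intensity}. The Poisson process is one example. Others come from the \emph{cut-and-project sets}
\begin{equation}\label{cp}
\cP(\cW,\cL)=\{y : (y,w)\in\cL,\ w\in\cW\},
\end{equation}
where $\cL\subset\R^d\times\R^m$ is an affine lattice and the window $\cW\subset\R^m$ is a bounded Borel set. If $\cL$ is random, with a law invariant under the action of $\ASL(d,\R)$ on the first factor, then \eqref{cp} is affine-invariant. Marklof and Str\"ombergsson \cite{qc} constructed such laws using Ratner's theorems, and R\"uhr, Smilansky and Weiss \cite{RSW} classified them.

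A problem of Marklof, recorded in \cite{problems}, asks for all affine-invariant point processes. Fr\k{a}czyk and Machado \cite{FM} solved the analogous problem for random subsets of $\Z^d$, $d\geq3$. This led them to the following two statements about an affine-invariant process $\Lambda$ \cite[Conjectures 1.5 and 1.6]{FM}.
\begin{enumerate}
\item[(A)] Either $\Lambda$ is a Poisson process, or there is an $\ASL(d,\R)$-invariant coupling of $\Lambda$ with an invariant random cut-and-project set $\cS$ such that $\Lambda\cap\cS\neq\emptyset$ almost surely.
\item[(B)] If the translations act weakly mixingly on the law of $\Lambda$, then $\Lambda$ is a Poisson process.
\end{enumerate}

We will show that both are false. The idea is to go up one dimension and use the description of directions in quasicrystals due to Marklof and Str\"ombergsson \cite{vis}. Let $\cP\subset\R^{d+1}$ be a regular cut-and-project set in the sense of \cite[Section 2]{vis}; for instance $\cP=\Z^{d+1}$. Denote by $\hP$ the set of points of $\cP$ which are visible from the origin. In \cite{vis} it is proved that $\hP$ has a density $\theta(\hP)>0$. The fine-scale statistics of its directions are expressed there through an $\SL(d+1,\R)$-invariant random cut-and-project set $\cP^x$, with $x$ random in a homogeneous space $(X,\mu)$. We write points of $\R^{d+1}$ as $(y,t)$ with $y\in\R^d$, and set
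\begin{equation}\label{Lambda}
\Lambda^x=\{t^{-1}y : (y,t)\in\hP^x,\ 0<t<1\}\subset\R^d.
\end{equation}

\begin{thm}\label{thm1}
For every $d\geq2$ and every regular cut-and-project set $\cP\subset\R^{d+1}$, the point process \eqref{Lambda} has the following properties.
\begin{enumerate}
\item[(i)] It is affine-invariant with intensity $\theta(\hP)/(d+1)$, and the action of the translations is mixing of all orders.
\item[(ii)] Almost surely, its points are linearly independent over $\Q$.
\item[(iii)] Every subset of $\Lambda^x$ of positive upper density contains three collinear points.
\end{enumerate}
\end{thm}

Property (ii) separates this process from the cut-and-project sets, and (iii) separates it from the Poisson process.

\begin{cor}\label{cor2}
Let $\Lambda$ be the process \eqref{Lambda}, and let $\cS$ be a Poisson process or a random cut-and-project set. Then $\Lambda\cap\cS=\emptyset$ almost surely in every translation-invariant coupling of $\Lambda$ and $\cS$. In particular, {\rm(A)} and {\rm(B)} are false for every $d\geq2$.
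\end{cor}

The process \eqref{Lambda} is not new, and its affine invariance is immediate from the construction. Its counting statistics in balls are the limit distributions of \cite[Theorems 2 and 4]{vis}. For $\cP=\Z^{d+1}$ it describes the directions in a lattice \cite{partI} and the multidimensional Farey sequence \cite{Farey}; see also \cite{AGM}. In that case $\cP^x$ is a random unimodular lattice, and a determinant computation shows that every simplex with vertices in $\Lambda^x$ has volume zero or greater than $1/d!$. The new point in Theorem \ref{thm1} is the position of these processes relative to the two known families.

It is natural to ask whether other homogeneous spaces produce further counterexamples. Fr\k{a}czyk and Machado ask in particular about continuous analogues of their polynomial random sets. Our second result shows that, among arithmetic spaces, central projection is the only construction which (A) leaves out. For an affine lattice $\cL\subset\R^d\times\R\times\R^m$ and a bounded Borel set $\cW\subset\R_{>0}\times\R^m$, we call
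\begin{equation}\label{pcp}
\cS(\cW,\cL)=\{t^{-1}y : (y,t,w)\in\cL,\ (t,w)\in\cW\}
\end{equation}
a \emph{projective cut-and-project set}. This class contains the sets \eqref{Lambda}. It also contains the ordinary sets \eqref{cp}, which arise when $\cW$ lies in the hyperplane $t=1$.

An \emph{arithmetic system} is a space $X=\Gamma\backslash H$ with its invariant probability measure $\mu$, together with a continuous homomorphism $\varphi:\ASL(d,\R)\to H$ such that the action by right multiplication on $(X,\mu)$ is ergodic. Here $H=\bH(\R)^\circ$ for a connected linear algebraic $\Q$-group $\bH$, and $\Gamma\subset H\cap\bH(\Q)$ is an arithmetic lattice. We impose no other condition on $\bH$ or $\varphi$.

\begin{thm}\label{thm3}
Let $X$ be an arithmetic system. After replacing $X$ by a finite cover, there is a countable, possibly empty, family of projective cut-and-project sets $\cS_j^x=\cS(\cW_j,\cL_j^x)$, with $\cL_j^x$ depending continuously and equivariantly on $x\in X$, which has the following property.

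Let $\Lambda$ be any affine-invariant point process of finite intensity, coupled $\ASL(d,\R)$-invariantly with a $\mu$-distributed point $x$. Put $\Lambda_0=\Lambda\setminus\bigcup_j\cS_j^x$. Then there is a constant $c\geq0$ such that, for every bounded Borel set $B$,
\begin{equation}\label{cond}
\EE\bigl[\#(\Lambda_0\cap B)\bigm| x\bigr]=c\vol(B)\qquad\text{almost surely.}
\end{equation}

If $\varphi$ maps the translations into the radical of $H$, then the $\cS_j^x$ can be chosen to be ordinary cut-and-project sets.
\end{thm}

In other words, once the sets $\cS_j^x$ are removed, knowing $x$ tells us nothing about the expected location of the remaining points. When $\Lambda$ is determined by $x$, no points remain.

\begin{cor}\label{cor4}
Let $\Lambda$ be an affine-invariant point process of finite intensity which is an equivariant measurable function of $x$ in an arithmetic system. Then $\Lambda\subset\bigcup_j\cS_j^x$ almost surely. In particular, $\Lambda$ is almost surely either empty or contains three collinear points.
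\end{cor}

The classification in \cite{RSW} starts from a process which is assumed to consist of cut-and-project sets. In Corollary \ref{cor4} this structure is the conclusion. The last assertion of Theorem \ref{thm3} shows that no counterexample to (A) of finite intensity arises from an arithmetic system in which the translations act along nilmanifold fibres, as they do in the polynomial constructions of \cite{FM}. We do not solve Marklof's problem in full. In particular we do not know whether every ergodic affine-invariant process which is not Poisson is correlated with an arithmetic system.

Both theorems use the method of \cite{qc,vis}, which combines Ratner's theorems with a mean value formula of Siegel--Veech type \cite{Veech}. For Theorem \ref{thm3} we apply the mean value argument to points marked by an element of $X$, as in the usual construction of a Palm measure. The sets $\cN(\fl)$ below are modelled on those of Dani and Margulis \cite{DM}, and the treatment of maximal subalgebras follows the classical theory of primitive actions.

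Section \ref{sec:pcp} collects elementary facts on projective cut-and-project sets. Theorem \ref{thm1} and Corollary \ref{cor2} are proved in Section \ref{sec:dir}. In Sections \ref{sec:arith} and \ref{sec:max} we study the rational subalgebras which can account for points of an invariant process, and in Section \ref{sec:cover} we construct the sets $\cS_j^x$ from them. Section \ref{sec:proof} completes the proofs of Theorem \ref{thm3} and Corollary \ref{cor4}.

\section{Projective cut-and-project sets}\label{sec:pcp}

Vectors are rows and groups act on the right. The element $(M,\eta)\in\ASL(d,\R)$ acts on $\R^d$ by $\xi\mapsto\xi M+\eta$. We identify it with the matrix $\left(\begin{smallmatrix}M&0\\ \eta&1\end{smallmatrix}\right)\in\SL(d+1,\R)$, and let it act on $\R^d\times\R\times\R^m$ by
\begin{equation}\label{action}
(y,t,w)(M,\eta)=(yM+t\eta,\,t,\,w).
\end{equation}
This leaves $(t,w)$ unchanged and sends $t^{-1}y$ to $t^{-1}yM+\eta$. Hence
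\begin{equation}\label{equiv}
\cS(\cW,\cL a)=\cS(\cW,\cL)a\qquad\text{for all }a\in\ASL(d,\R).
\end{equation}
Let $\cB_R^d$ be the closed ball of radius $R$ about the origin of $\R^d$. If $t\leq C$ on $\cW$, then the points of $\cS(\cW,\cL)\cap\cB_R^d$ come from lattice points in $\cB^d_{CR}\times\cW$. Thus $\cS(\cW,\cL)$ is locally finite. The upper and lower densities of a set $\cQ\subset\R^d$ are the upper and lower limits of $\#(\cQ\cap\cB_R^d)/\vol(\cB_R^d)$ as $R\to\infty$.

\begin{lem}\label{density}
A translation-invariant point process is almost surely either empty or of positive lower density.
\end{lem}

\begin{proof}
Apply the pointwise ergodic theorem for $\Z^d$ to the event that the process meets $[0,1)^d$. The proportion of occupied unit cubes converges to the conditional probability of this event given the invariant $\sigma$-algebra. On the invariant set where this conditional probability vanishes, almost surely no cube is occupied.
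\end{proof}

\begin{lem}\label{collinear}
Every subset $\cQ\subset\cS(\cW,\cL)$ of positive upper density contains three distinct collinear points.
\end{lem}

\begin{proof}
We use the following consequence of Roth's theorem \cite{Ruzsa}. For each $\kappa$, every sufficiently large finite set $\cA\subset\Z^n$ with $\#(\cA+\cA)\leq\kappa\,\#\cA$ contains a non-trivial three-term arithmetic progression. (The case of $\Z^n$ reduces to that of $\Z$ by a Freiman isomorphism.)

For each $\xi\in\cQ\cap\cB_R^d$ choose one point $(t\xi,t,w)\in\cL$ with $(t,w)\in\cW$, and let $\cA_R$ be the set of chosen points. There is $c>0$ such that $\#\cA_R\geq cR^d$ along a sequence $R\to\infty$. The set $\cA_R+\cA_R$ lies in the affine lattice $\cL+\cL$ and in $\cB^d_{2CR}\times(\cW+\cW)$, so it has $O(R^d)$ elements. Hence some $\cA_R$ contains distinct points $\ell_i=(t_i\xi_i,t_i,w_i)$ with $\ell_1+\ell_3=2\ell_2$. The $\xi_i$ are distinct by construction, and
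\[
\xi_2=\frac{t_1\xi_1+t_3\xi_3}{t_1+t_3}.\qedhere
\]
\end{proof}

\section{The process of directions}\label{sec:dir}

Let $\cP=\cP(\cW,\cL)\subset\R^{d+1}$ be a regular cut-and-project set. We recall the construction in \cite[Section 3]{vis}. Let $\SL(d+1,\R)$ act on the first factor of $\R^{d+1}\times\R^m$, and let $X$ be the orbit closure of $\cL$ in the space of affine lattices. By Ratner's theorems \cite{Ratner1,Ratner2}, $X$ is a homogeneous space, and its invariant probability measure $\mu$ is ergodic under $\SL(d+1,\R)$. We write $\cL^x$ for the affine lattice corresponding to $x\in X$, and $\cP^x=\cP(\cW,\cL^x)$. Then $\cP^{xg}=\cP^xg$ for $g\in\SL(d+1,\R)$. The Siegel--Veech formula for visible points \cite[Theorems 1 and 6]{vis} states that
\begin{equation}\label{SV}
\int_X\#(\hP^x\cap D)\,d\mu(x)=\theta(\hP)\vol(D)
\end{equation}
for every Borel set $D\subset\R^{d+1}$, with $0<\theta(\hP)<\infty$.

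\begin{lem}\label{indep}
Let $p_1,\ldots,p_r\in\R^{d+1}$ be non-zero and pairwise non-proportional, and let $c_1,\ldots,c_r$ be non-zero real numbers. Write $p_ig=(y_i(g),t_i(g))$. Then for Haar-almost every $g\in\SL(d+1,\R)$, all $t_i(g)$ are non-zero and
\begin{equation}\label{relation}
\sum_{i=1}^r c_i\,t_i(g)^{-1}y_i(g)\neq0.
\end{equation}
\end{lem}

\begin{proof}
The group $\SL(d+1,\R)$ is a connected analytic manifold, and no $t_i$ vanishes identically. After clearing denominators, it therefore suffices to find one $g$ for which \eqref{relation} holds. Choose $g_0$ whose last column is orthogonal to $p_1$ but to no other $p_i$. Then $t_1(g_0)=0$, and hence $y_1(g_0)\neq0$. As $g\to g_0$ with $t_1(g)\neq0$, the first term of the sum is unbounded, while the others stay bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A ray from the origin which meets $\cP^x\setminus\{0\}$ contains exactly one visible point, namely the one nearest to the origin. Hence
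\[
\Lambda^x=\cS\bigl((0,1)\times\cW,\cL^x\bigr).
\]
Part (iii) now follows from Lemma \ref{collinear}, and affine invariance follows from \eqref{equiv}. The points of $\Lambda^x\cap B$ are in bijection with the visible points in the cone $\{(t\xi,t):\xi\in B,\ 0<t<1\}$. This cone has volume $\vol(B)/(d+1)$, so \eqref{SV} gives the intensity.

Every ergodic probability-preserving action of $\SL(d+1,\R)$ is mixing, by the Howe--Moore theorem \cite{HM}, and indeed mixing of all orders, by a theorem of Mozes \cite{Mozes}. The translations form a closed subgroup of $\SL(d+1,\R)$, and $x\mapsto\Lambda^x$ is equivariant. This proves (i).

Let $X'$ be the set of $x$ for which the points of $\Lambda^x$ are linearly dependent over $\Q$. Fix $x\in X$. Distinct points of $\Lambda^{xg}$ come from non-proportional points of $\cP^x$. We apply Lemma \ref{indep} to the countably many tuples in $\cP^x$ and the countably many rational coefficient vectors, and find that $xg\notin X'$ for almost every $g$. Fubini's theorem and the invariance of $\mu$ give $\mu(X')=0$, which is (ii).
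\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The process $\Lambda\cap\cS$ is translation-invariant. By Lemma \ref{density} it suffices to show that it has density zero almost surely.

A cut-and-project set lies in a finitely generated subgroup of $\R^d$, whatever its window. By (ii), almost surely $\Lambda$ meets every such subgroup in a finite set. A Poisson process almost surely contains no three collinear points. By (iii), its intersection with $\Lambda$ has density zero.

Finally, $\Lambda$ is almost surely of positive density, by (i) and Lemma \ref{density}. It thus contains collinear triples and is not a Poisson process. So it contradicts (A), and since it is mixing it also contradicts (B).
\end{proof}

\section{Arithmetic systems}\label{sec:arith}

From now on $X=\Gamma\backslash H$ is a fixed arithmetic system. Let $\fh$ be the Lie algebra of $\bH$, viewed as a vector space over $\Q$. Subscripts $\R$ and $\C$ denote extension of scalars. We write $\varphi(M)=\varphi(M,0)$ and $\tau(\xi)=\varphi(1,\xi)$, so that
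\begin{equation}\label{comm}
\tau(\xi)\varphi(M)=\varphi(M)\tau(\xi M).
\end{equation}
Let $\fs,\fv\subset\fh_\R$ be the Lie algebras of $\varphi(\SL(d,\R))$ and $\tau(\R^d)$. All modules are right modules. We call a module for $\fsl(d,\R)$ or $\fsl(d,\C)$ \emph{elementary} if it is the direct sum of one copy of the standard module and a trivial module. By \eqref{comm}, $\fv$ is either zero or the standard module, and $\fv=[\fs,\fv]$.

Ergodicity will be used only through the following lemma.

\begin{lem}\label{ideal}
If $\fj$ is an ideal of $\fh$ with $\fs\subset\fj_\R$, then $\fj=\fh$. In particular $\fh=[\fh,\fh]$.
\end{lem}

\begin{proof}
Take $\fj$ minimal with this property. Since $\fs=[\fs,\fs]$, we have $\fj=[\fj,\fj]$. Derived algebras are algebraic, so $\fj$ is the Lie algebra of a connected normal $\Q$-subgroup $\mathbf J$. The group $\mathbf J(\R)$ contains the image of $\varphi$, because $\fv=[\fs,\fv]$. The image of $\Gamma$ in $(\bH/\mathbf J)(\R)$ is discrete \cite{Borel}. Thus $X$ fibres over a manifold of dimension $\dim\fh-\dim\fj$, and the action preserves each fibre. By ergodicity this dimension is zero.
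\end{proof}

It follows that $\bH=\bH_0\ltimes\mathbf N$ over $\Q$, with $\bH_0$ semisimple and $\mathbf N$ unipotent. The radical $\fn$ of $\fh$ equals $[\fh,\fn]$, so it acts nilpotently on every finite-dimensional $\fh$-module.

We now replace $\bH_0$ by its simply connected cover, and $\Gamma$ by an arithmetic subgroup of the new group which maps into $\Gamma$. The homomorphism $\varphi$ lifts, since $\ASL(d,\C)$ is simply connected. This produces the finite cover in Theorem \ref{thm3}. It does not change $\fh$, $\fs$ or $\fv$, and invariant couplings lift to it by choosing a preimage of $x$ uniformly at random. After this replacement, every finite-dimensional $\fh$-module over $\Q$ comes from a representation of $\bH$ defined over $\Q$.

By a \emph{maximal subalgebra} we mean a maximal proper $\Q$-subalgebra $\fl\subset\fh$. There are countably many of them. Set
\[
\cN(\fl)=\{h\in H : h\fs h^{-1}\subset\fl_\R\},\qquad \cN=\bigcup_\fl\cN(\fl).
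\]
Since $\Gamma$ permutes the maximal subalgebras, $\Gamma\cN=\cN$. For $h_0\in\cN(\fl)$ we put $\fl'=h_0^{-1}\fl_\R h_0$, which contains $\fs$. We say that $h_0$ is \emph{regular} for $\fl$ if
\begin{equation}\label{regular}
\fh_\R=\{Y\in\fh_\R : [Y,\fs]\subset\fl'\}+\fv.
\end{equation}

\begin{lem}\label{sard}
Let $\fl$ be a maximal subalgebra.
\begin{enumerate}
\item[(i)] The elements $h_0\tau(\xi)$, with $\xi\in\R^d$ and $h_0\in\cN(\fl)$ not regular, form a Haar null set in $H$.
\item[(ii)] If $h_0$ is regular, then $\fv\not\subset\fl'$ and the $\fs$-module $\fh_\R/\fl'$ is elementary.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\cN(\fl)$ is semialgebraic, hence a finite union of smooth submanifolds. If $h_0Y$ is tangent to one of them at $h_0$, then differentiating the condition $h\fs h^{-1}\subset\fl_\R$ gives $[Y,\fs]\subset\fl'$. Consider the map $(h_0,\xi)\mapsto h_0\tau(\xi)$ on the product of this submanifold with $\R^d$. After left translation by $h_0^{-1}$ and right translation by $\tau(-\xi)$, the image of its differential lies in the right hand side of \eqref{regular}. So non-regular points are critical, and Sard's theorem applies.

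(ii) By \eqref{regular}, $\fh_\R/\fl'$ is the sum of its $\fs$-invariants and the image of $\fv$. It suffices to show that this image is non-zero. Otherwise $[\fs,\fh_\R]\subset\fl'$. Now $\fh_\R$ is the sum of $[\fs,\fh_\R]$ and the centralizer of $\fs$, and the centralizer normalizes $[\fs,\fh_\R]$. Hence the subalgebra generated by $[\fs,\fh_\R]$ is an ideal. It contains $\fs$ and lies in $\fl'$, and therefore in $\fl_\R$. The largest ideal of $\fh_\R$ contained in $\fl_\R$ is defined over $\Q$. This contradicts Lemma \ref{ideal}.
\end{proof}

\section{Maximal subalgebras}\label{sec:max}

We next show that a maximal subalgebra with a regular point is the stabilizer of a point in an affine or a projective space.

\begin{lem}\label{flag}
Let $\fg$ be a complex simple Lie algebra and $\fp$ a proper parabolic subalgebra. Suppose that $\fp$ contains a copy of $\fsl(d,\C)$ for which $\fg/\fp$ is elementary. Then the flag variety associated with $\fp$ is a projective space.
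\end{lem}

\begin{proof}
By Malcev's theorem we can write $\fg=\fu^-\oplus\fm\oplus\fu$, where $\fp=\fm\oplus\fu$ is a Levi decomposition and $\fm$ contains the given copy of $\fsl(d,\C)$. The $\fm$-module $\fu^-\cong\fg/\fp$ is faithful. Indeed, its kernel also annihilates the dual module $\fu$, and is therefore a proper ideal of $\fg$.

Let $Y_+,Y_0,Y_-$ be the standard triple in the upper left $2\times2$ block of $\fsl(d,\C)$, and choose a Cartan subalgebra $\ft\subset\fm$ containing $Y_0$. On $\fu^-$ the element $Y_0$ has simple eigenvalues $1$ and $-1$, and all its other eigenvalues are zero. The two simple eigenspaces are root spaces. Each of $Y_\pm$ maps one of them to the other and annihilates all remaining root spaces in $\fu^-$. By faithfulness, $Y_\pm$ are eigenvectors of $\ft$ with opposite weights. They are thus root vectors for a pair of opposite roots $\pm\delta$ of $\fm$, and we may label these so that $Y_0=\delta^\vee$.

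Let $\Delta$ be the Dynkin diagram of $\fg$, chosen so that $\fp$ is a standard parabolic. Let $\Delta_0\subsetneq\Delta$ be the connected component of the diagram of $\fm$ whose root system contains $\delta$. For a connected diagram with dual Coxeter number $k$ one has $\sum_\alpha\langle\alpha,\delta^\vee\rangle^2=4rk$, where the sum is over all roots and $r\in\{1,2,3\}$ is the squared length of a long root divided by that of $\delta$. Denote these numbers by $k,r$ for $\Delta$ and by $k_0,r_0$ for $\Delta_0$. The roots of $\fu$ and of $\fu^-$ each contribute $2$ to the sum for $\Delta$. Therefore
\begin{equation}\label{coxeter}
rk-r_0k_0=1,\qquad r\geq r_0.
\end{equation}

The dual Coxeter numbers are \cite[Section 6.1]{Kac}
\[
\begin{array}{c|ccccccccc}
 &A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
k&n+1&2n-1&n+1&2n-2&12&18&30&9&4
\end{array}
\]
Adding a node to a connected diagram, so that it stays connected, raises $k$ by at least one. The increase is exactly one only for $A_{n-1}\subset A_n$, $C_{n-1}\subset C_n$ and $A_{n-1}\subset C_n$. Here $B_2=C_2$, and $C_1$ denotes the long node of $C_2$. Thus \eqref{coxeter} forces $r=r_0=1$ and $k=k_0+1$, so that $\Delta_0\subset\Delta$ is one of these three inclusions and $\Delta_0$ is the whole diagram of $\fm$. The third inclusion is excluded, since it would make $\delta$ short in $\Delta$. The first two have flag varieties $\mathbb P^n$ and $\mathbb P^{2n-1}$.
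\end{proof}

\begin{prop}\label{module}
Let $\fl$ be a maximal subalgebra which has a regular point. Then there are a finite-dimensional $\fh$-module $E$ over $\Q$, a subspace $E_0\subset E$ and a vector $e\in E_0$ such that
\begin{enumerate}
\item[(i)] $E_0$ is stable under $\fl$ and annihilated by $[\fl,\fl]$;
\item[(ii)] the map $Y\mapsto eY$ induces a linear isomorphism $\fh/\fl\to E/E_0$.
\end{enumerate}
Moreover, either $\fn$ annihilates $E$, or $E=\Q e\oplus\fb$ with $E\fh\subset\fb$ and $\fb\fn=0$.
\end{prop}

\begin{proof}
We may divide by the largest ideal of $\fh$ contained in $\fl$, and so assume that $\fl$ contains no non-zero ideal. By Lemma \ref{sard}(ii), $\fl_\R$ contains a copy $\fs'$ of $\fsl(d,\R)$ for which $(\fh/\fl)_\R$ is elementary.

Suppose first that $\fh$ is not semisimple, and let $\fb$ be a minimal non-zero abelian ideal. By maximality $\fh=\fl+\fb$. The intersection $\fl\cap\fb$ is then an ideal, hence zero. We let $\fh$ act on $E=\Q e\oplus\fb$ by
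\[
(ce+b)(Z+b')=[b,Z]+cb'\qquad(c\in\Q,\ b,b'\in\fb,\ Z\in\fl).
\]
Then (i) and (ii) hold with $E_0=\Q e$. The module $\fb$ is irreducible and the ideal $\fn$ acts nilpotently on it, so $\fb\fn=0$.

Now let $\fh$ be semisimple. The radical of the original algebra then annihilates any module which we construct. A maximal proper subalgebra of a semisimple Lie algebra in characteristic zero is reductive or parabolic \cite[Ch.\ VIII, \S10]{Bourbaki}. If $\fl$ were reductive, both $\fl_\R$ and $\fh_\R$ would carry non-degenerate $\fs'$-invariant symmetric forms. In a module with such a form, the standard module and its dual have equal multiplicities if $d\geq3$, and the standard module has even multiplicity if $d=2$. The same would then be true of $(\fh/\fl)_\R$, which is elementary. This is impossible, so $\fl$ is parabolic.

A parabolic subalgebra is the sum of its intersections with the simple ideals. Since $\fl$ is maximal and contains no non-zero ideal, $\fh$ is simple over $\Q$. It is therefore an absolutely simple Lie algebra over a number field $K$, and $\fl$ is a parabolic $K$-subalgebra. We have
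\[
(\fh/\fl)_\C=\bigoplus_{\sigma:K\to\C}\fh_\sigma/\fl_\sigma,
\]
where the subscript $\sigma$ denotes extension of scalars along $\sigma$. One of these summands is elementary for the projection of $\fs'_\C$ to $\fl_\sigma$. By Lemma \ref{flag}, the flag variety of $\fl$, which is defined over $K$, becomes a projective space over $\C$. It has a $K$-point, namely $\fl$. By Ch\^atelet's theorem \cite[Theorem 5.1.3]{GS}, a form of projective space with a $K$-point is isomorphic over $K$ to some $\mathbb P^{n-1}$.

The action on the flag variety thus gives a homomorphism from $\fh$ to $\mathfrak{pgl}(n,K)=\fsl(n,K)$, under which $\fl$ is the stabilizer of a line $Ke\subset K^n$. Take $E=K^n$ and $E_0=Ke$. Then (i) holds because $\fl$ acts on $Ke$ by scalars in $K$, and (ii) holds because the action on $\mathbb P^{n-1}$ is transitive.
\end{proof}

\section{Construction of the covering sets}\label{sec:cover}

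\begin{lem}\label{normalform}
Let $\ASL(d,\R)$ act linearly and continuously on a finite-dimensional real vector space which is elementary for $\fsl(d,\R)$. Suppose that some $\SL(d,\R)$-fixed vector is not fixed by the translations. Then in suitable linear coordinates the action is given by \eqref{action}.
\end{lem}

\begin{proof}
Write the space as $\R^d\oplus F$, where $F$ is the space of $\SL(d,\R)$-fixed vectors. Let $D_\xi$ be the infinitesimal action of the translation by $\xi$. The map $\xi\mapsto D_\xi$ is linear and $\SL(d,\R)$-equivariant. The standard module occurs in neither $\operatorname{End}(\R^d)$ nor $\operatorname{End}(F)$. Hence, for $y\in\R^d$ and $z\in F$,
\[
(y,z)D_\xi=\bigl(t(z)\xi,\ \beta(y,\xi)\bigr),
\]
where $t$ is a linear form on $F$ and $\beta$ is an invariant bilinear map with values in $F$. By assumption $t\neq0$.

Every invariant bilinear form on $\R^d$ is alternating: it is zero if $d\geq3$, and a multiple of the determinant if $d=2$. On the other hand $(0,z)D_\xi D_\eta=(0,t(z)\beta(\xi,\eta))$ is symmetric in $\xi$ and $\eta$, because translations commute. So $\beta=0$, and the translation by $\xi$ acts as $1+D_\xi$. It remains to complete $t$ to a system of coordinates $(t,w)$ on $F$.
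\end{proof}

\begin{prop}\label{cover}
There is a countable family of projective cut-and-project sets $\cS_j^x=\cS(\cW_j,\cL_j^x)$, with $\cL_j^x$ continuous and equivariant in $x\in X$, such that for Haar-almost every $h\in H$,
\begin{equation}\label{inclusion}
\{\xi\in\R^d : h\tau(-\xi)\in\cN\}\subset\bigcup_j\cS_j^{\Gamma h}.
\end{equation}
If $\fv\subset\fn_\R$, then the $\cS_j^x$ can be chosen to be ordinary cut-and-project sets.
\end{prop}

\begin{proof}
Let $\fl$ be a maximal subalgebra which has a regular point, and take $E,E_0,e$ from Proposition \ref{module}. We regard $E$ as a representation of $\bH$. Let $h_0$ be any regular point for $\fl$, and put $\fs'=h_0\fs h_0^{-1}$. Then $\fs'\subset[\fl,\fl]_\R$, so $\fs'$ annihilates $(E_0)_\R$. It follows that $e[Y,Z]=(eY)Z$ for $Y\in\fh_\R$ and $Z\in\fs'$. Hence the isomorphism in Proposition \ref{module}(ii) respects the action of $\fs'$. By Lemma \ref{sard}(ii), $E_\R$ is elementary for $\fs'$, and therefore also for $\fs$.

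The vector $eh_0$ is annihilated by $\fs$. It is not annihilated by $\fv$, since $h_0\fv h_0^{-1}\not\subset\fl_\R$ while the annihilator of $e$ lies in $\fl_\R$. By Lemma \ref{normalform} we can identify $E_\R$ with $\R^d\times\R\times\R^m$ so that $\ASL(d,\R)$ acts by \eqref{action}. We fix one such identification for each $\fl$. For every regular $h_0$ we then have
\begin{equation}\label{eh0}
eh_0=(0,t,w)\qquad\text{with }t\neq0.
\end{equation}

Since $\Gamma$ is arithmetic, it preserves a lattice $\cL_0\subset E$ \cite{Borel}, and after rescaling we may assume $e\in\cL_0$. For $x=\Gamma h$ the lattice $\cL^x=\cL_0h$ is well defined, and it is continuous and equivariant in $x$. Our family consists of the sets
\[
\cS\bigl((0,i]\times\cB_i^m,\ \cL^x\bigr),\qquad i=1,2,\ldots,
\]
for all maximal subalgebras $\fl$ which have a regular point.

Let $h$ lie outside the countably many null sets of Lemma \ref{sard}(i), and suppose that $h_0=h\tau(-\xi)\in\cN(\fl)$. Then $h_0$ is regular for $\fl$. By \eqref{eh0} and \eqref{action},
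\[
eh=eh_0\tau(\xi)=(t\xi,t,w),\qquad t\neq0.
\]
Both $eh$ and $-eh$ belong to $\cL^{\Gamma h}$. One of them has positive $t$-coordinate, and shows that $\xi$ lies in a member of the family. This proves \eqref{inclusion}.

Finally suppose $\fv\subset\fn_\R$. Since $\fv$ does not annihilate $E_\R$, the second alternative in Proposition \ref{module} holds. Then $\fv$ annihilates $\fb_\R$, so $\fb_\R$ is the hyperplane $t=0$. After rescaling $(y,t)$ we may assume that $e$ has $t$-coordinate $1$. As $eH\subset e+\fb_\R$, the same is true of every $eh$. The windows $\{1\}\times\cB_i^m$ therefore suffice. They give ordinary cut-and-project sets for the affine lattice $(\cL_0\cap(e+\fb))h$ in the hyperplane $t=1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:proof}

Let $\cS_j^x$ be the sets of Proposition \ref{cover}, and let $\Lambda$ and $\Lambda_0$ be as in the theorem. By \eqref{equiv}, the joint law of $(\Lambda_0,x)$ is invariant under $\ASL(d,\R)$. For a Borel set $D\subset X$, consider the measure
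\[
B\longmapsto\EE\,\#\{\xi\in\Lambda_0\cap B : x\tau(-\xi)\in D\}
\]
on $\R^d$. It is locally finite because $\Lambda$ has finite intensity. It is also translation-invariant, since replacing $(\xi,x)$ by $(\xi+\eta,x\tau(\eta))$ does not change $x\tau(-\xi)$. So it equals $\nu(D)\vol(B)$, where $\nu$ is a finite Borel measure on $X$. A monotone class argument gives the following marked version of the Siegel--Veech formula: for every Borel function $f\geq0$ on $\R^d\times X$,
\begin{equation}\label{marked}
\EE\sum_{\xi\in\Lambda_0}f\bigl(\xi,x\tau(-\xi)\bigr)=\int_X\int_{\R^d}f(\xi,z)\,d\xi\,d\nu(z).
\end{equation}

The measure $\nu$ has two further properties. First, for $M\in\SL(d,\R)$, replacing $(\xi,x)$ by $(\xi M,x\varphi(M))$ multiplies $x\tau(-\xi)$ on the right by $\varphi(M)$, by \eqref{comm}. Since $M$ preserves Lebesgue measure, $\nu$ is invariant under $\varphi(\SL(d,\R))$. Second, by \eqref{inclusion} and the definition of $\Lambda_0$, almost surely no $\xi\in\Lambda_0$ has $x\tau(-\xi)\in\Gamma\backslash\cN$. Hence
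\begin{equation}\label{null}
\nu(\Gamma\backslash\cN)=0.
\end{equation}

The group $\varphi(\SL(d,\R))$ is generated by unipotent one-parameter subgroups. We apply Ratner's measure classification \cite{Ratner1}, in the form which it takes for arithmetic quotients \cite{Shah,Tomanov}. It states that every ergodic $\varphi(\SL(d,\R))$-invariant probability measure on $X$ is the natural measure on a closed set $\Gamma\backslash\Gamma Lh$, where $L=\mathbf L(\R)^\circ$ for a connected $\Q$-subgroup $\mathbf L\subset\bH$, and $h\varphi(\SL(d,\R))h^{-1}\subset L$. If $\mathbf L=\bH$, this measure is $\mu$. Otherwise the Lie algebra of $\mathbf L$ lies in a maximal subalgebra $\fl$. Then $Lh\subset\cN(\fl)$, and the measure is carried by $\Gamma\backslash\cN$. By \eqref{null}, almost every ergodic component of $\nu$ is therefore equal to $\mu$. Thus $\nu=c\mu$ for some $c\geq0$.

Let $f_0\geq0$ be a bounded Borel function on $X$. We take $f(\xi,z)=\mathbf 1_B(\xi)f_0(z\tau(\xi))$ in \eqref{marked} and use the invariance of $\mu$, obtaining
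\[
\EE\bigl[\#(\Lambda_0\cap B)\,f_0(x)\bigr]=c\vol(B)\int_Xf_0\,d\mu.
\]
This is \eqref{cond}. The assertion about the radical is the last statement of Proposition \ref{cover}, and the proof of Theorem \ref{thm3} is complete.

\begin{proof}[Proof of Corollary \ref{cor4}]
If $\Lambda$ is a function of $x$, then so is $\Lambda_0$, and \eqref{cond} says that $\#(\Lambda_0\cap B)=c\vol(B)$ almost surely. The left hand side is an integer and $\vol(B)$ is arbitrary, so $c=0$. Hence $\Lambda\subset\bigcup_j\cS_j^x$ almost surely.

Each process $\Lambda\cap\cS_j^x$ is translation-invariant, and one of them is non-empty whenever $\Lambda$ is. By Lemmas \ref{density} and \ref{collinear}, a non-empty one almost surely contains three collinear points.
\end{proof}

\end{document}
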